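# Average-case hardness of quantum invariants of random knots and 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jones polynomial and the Reshetikhin–Turaev invariants are #P-hard to compute, but the known reductions produce very special instances. We prove that these invariants are also hard on typical instances. Fix a prime $r\ge5$ and assume the randomized exponential time hypothesis. Then no polynomial-time algorithm computes the modulus of the Jones polynomial at $\zeta=e^{2\pi i/r}$ on a constant fraction, however small, of the links in the petal, grid or random braid models. The same holds for the $SO(3)$ Reshetikhin–Turaev and Turaev–Viro invariants of random $\mathbb Z/r$-homology spheres in the Dunfield–Thurston model. The reduction inserts twists that are invisible to the invariant modulo $\zeta-1$ and that preserve the law of the instance. This settles, for exact evaluation at these roots of unity, the question of average-case hardness raised by Mann and Bremner.

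## 1. Introduction

The *Jones polynomial* of a link and the *Reshetikhin–Turaev* (RT) invariants of a 3-manifold are the basic examples of quantum invariants. Their worst-case complexity is well understood. Outside a list of special cases they are #P-hard to evaluate [JVW, Gal], and often to approximate [Kup, AL].

Hardness survives strong restrictions on the input. Samperton [Sam] proved this for hyperbolic knots. Ennes and Maria [EM] proved it for hyperbolic 3-manifolds given by Heegaard splittings of large Hempel distance. These are still worst-case statements, and they leave room for a fast algorithm that is correct on almost every input.

There are standard ways to say what "almost every" means. Knots can be drawn from random petal diagrams, grid diagrams or braids [EZ], and 3-manifolds from random Heegaard splittings [DT]. The distribution of quantum invariants has been studied in such models [EHLN, DW], but to our knowledge no hardness result was known in any of them. Mann and Bremner [MB] conjectured that the Jones polynomial is hard, even to approximate, on a constant fraction of random plat closures. They remarked that they knew no technique for passing from the worst case to the average case. For Haar-random quantum circuits, exact average-case hardness is known [BFNV, Mov]. Those proofs move the gates along continuous paths, which is impossible for the generators of a braid group or a mapping class group.

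We start from the idea of [Sam, EM]. By Vafa's theorem [Vaf], a fixed power of a Dehn twist is invisible to the invariant. Such powers can therefore be inserted freely, and used to push an instance into a prescribed class. Our target is a prescribed probability distribution, and we use a graded form of invisibility. At a prime level $r$ the eigenvalues of a twist are, up to a common factor, $r$-th roots of unity, so they all agree modulo $h=\zeta-1$. A single full twist of two strands is thus invisible modulo $h$, and so is a pair of opposite Dehn twists along a bounding pair. A random instance contains many such twists, and their exponents can be shifted modulo $r$ without changing its law. We choose the shifts so that their joint effect first appears in one $h$-adic digit of the invariant, where it counts the cliques of an arbitrary graph.

Throughout, $r\ge5$ is a fixed prime and $\zeta=e^{2\pi i/r}$. We put $Q(L)=|V_L(\zeta)|^2$ for a link $L$. For a closed oriented 3-manifold $M$ we put $Q(M)=|RT(M)|^2$, where $RT$ is the $SO(3)$ invariant at $\zeta$. The models are defined in Section 2.1.

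**Theorem 1.1.** *Let $\mathcal D_N$ be one of the following laws:*

1. *random knots of size $N$ in the petal model or in the grid model;*
2. *plat or trace closures of random braid words of length $\ell(N)$ on $2N$ strands;*
3. *random Heegaard splittings of genus $N$ given by words of length $\ell(N)$, conditioned on $H_1(M;\mathbb F_r)=0$.*

*Here $\ell$ is any polynomial with positive integer values whose degree exceeds a constant depending only on $r$. Suppose that, for some $\varepsilon>0$ and all large $N$, a randomized polynomial-time algorithm outputs $Q(X)$ with probability at least $\varepsilon$ when $X\sim\mathcal D_N$. Then $k$-Clique has a randomized fixed-parameter tractable algorithm. In particular, the randomized exponential time hypothesis is false.*

**Remark 1.2.** The theorem does not prove the full conjecture of [MB], which asks for #P-hardness of relative-error approximation and includes shorter braids and other roots of unity. We treat exact evaluation, and our complexity assumption is stronger than the intractability of #P. On the other hand, $\varepsilon$ is arbitrary, and the algorithm may give wrong answers on all remaining instances.

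Several ingredients come from elsewhere. Random self-reductions of polynomials go back to Lipton [Lip], and were applied to clique counting in [GR, BBB]. Curticapean and Xia [CX] proved a worst-case parameterized hardness result for the permanent modulo $2^k$. That $h$-adic digits of quantum invariants are of finite type, and the calculus of weight systems, are classical [BN1, CM]. Exchanges of adjacent heights in petal diagrams were used in [EHLN]. Our decoding step combines the Cauchy–Schwarz argument of [BNS], the search for large Fourier coefficients of [GoL], and the isolation method of [VV].

Section 2 reviews background material, and Section 3 gives the auxiliary algorithms. Section 4 contains the topological constructions. Section 5 proves Theorem 1.1 and derives its consequences.

## 2. Background material

We assume familiarity with links, Heegaard splittings and mapping class groups; see [FM] for the latter. We write $[n]=\{1,\dots,n\}$. Implicit constants may depend on $r$.

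### 2.1. Random links and Heegaard splittings

In each model, the algorithm receives the permutations or the word that define the instance.

A *petal diagram* has $2N+1$ horizontal segments through a common vertical axis, joined cyclically by non-nested loops. In the *petal model*, the heights of the segments form a uniformly random permutation.

In the *grid model*, we take independent uniform permutations $\rho,\sigma$ of $[N]$, with indices read modulo $N$. The $i$-th vertical segment lies in column $\rho_i$ and joins rows $\sigma_i$ and $\sigma_{i+1}$. Consecutive vertical segments are joined by horizontal ones, which always pass underneath. Equivalently, the knot lies in an open book, and its $i$-th arc is a semicircle in page $\rho_i$ joining the points $\sigma_i,\sigma_{i+1}$ of the binding.

A *random braid word* has independent letters, uniform among the Artin generators of $B_{2N}$ and their inverses.

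For the *Heegaard model*, let $\Sigma$ be the closed surface of genus $N$. Its Lickorish curves are the meridians $\mathsf a_i$, the longitudes $\mathsf b_i$, and the curves $\mathsf c_i$ joining handles $i$ and $i+1$. We glue two handlebodies by a word whose letters are independent and uniform among the Dehn twists $\tau^{\pm1}$ about these curves.

**Lemma 2.1.** *There is a polynomial $T(N)$ such that the following hold for random words of any length at least $T(N)$.*

1. *The permutation of a braid word is uniform on a coset of the alternating group, up to a pointwise factor $1\pm1/N$.*
2. *The action of a Lickorish word on $H_1(\Sigma;\mathbb F_r)$ is uniform on $\mathrm{Sp}(2N,\mathbb F_r)$, up to a pointwise factor $1\pm1/N$.*

*Proof.* Let $S$ be the list of letters. Let $G$ be the finite group formed by the images of words of even length, and $\Delta$ its diameter with respect to two-letter words. The two-step walk on $G$ is symmetric and has non-negative spectrum. Its spectral gap is at least $|S|^{-2}\Delta^{-2}$, by the diameter bound of [DSC]. So $O(|S|^2\Delta^2\log(N|G|))$ letters suffice, and further letters preserve the estimate.

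For braids, $\Delta=O(N^2)$. In the symplectic case, the five twists on two consecutive handles generate the copy of $\mathrm{Sp}(4,\mathbb F_r)$ on those handles. This group has bounded size and contains the exchange of the two handles. Hence an element supported on any two handles has length $O(N)$, and Gaussian elimination gives diameter $O(N^3)$. Each generator has odd order $r$, so we can make the length of a word even by adding $r$ letters. ∎

The group $H_1(M;\mathbb F_r)$ vanishes exactly when the Lagrangians of the two handlebodies are transverse modulo $r$. The expected number of lines common to a fixed and a uniform Lagrangian is
$$\frac{r^N-1}{r-1}\cdot\frac{r^N-1}{r^{2N}-1}<\frac1{r-1}.$$
Therefore
$$\Pr\big[H_1(M;\mathbb F_r)\neq0\big]\le\frac{1+1/N}{r-1}.\tag{2.1}$$

### 2.2. The Jones polynomial modulo powers of $h$

Let $\mathcal O=\mathbb Z[\zeta]$ and $h=\zeta-1$, so that $\mathcal O/h\mathcal O=\mathbb F_r$. Let $\mathcal O^+=\mathcal O\cap\mathbb R$ and $\pi=h\bar h=-\zeta^{-1}h^2$. Then
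$$\mathcal O^+/\pi\mathcal O^+=\mathbb F_r,\qquad \mathcal O^+\cap h^{2d+1}\mathcal O=\pi^{d+1}\mathcal O^+.$$
In all our models $Q$ lies in $\mathcal O^+$, and computing it means listing its coordinates in a fixed integral basis.

The Jones polynomial is $1$ on the unknot and satisfies
$$t^{-1}V_{L_+}-tV_{L_-}=(t^{1/2}-t^{-1/2})V_{L_0}.$$
We evaluate it with $t^{1/2}=\zeta^{(r+1)/2}$. Neither this choice nor the orientation of $L$ affects $Q(L)$. If $L$ has $c$ components, then $V_L(\zeta)\equiv(-2)^{c-1}\pmod h$.

Let $L^\times$ be an oriented singular link. A *resolution* $\xi$ assigns $1$ (positive crossing) or $0$ (negative crossing) to each double point, and defines a link $L_\xi$. Put
$$\widetilde V(\xi)=\zeta^{-2|\xi|}V_{L_\xi}(\zeta),$$
where $|\xi|$ counts the ones. For a set $D$ of double points, let $c(D)$ be the number of components after oriented smoothing at $D$. It does not depend on how the other double points are resolved.

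**Lemma 2.2.** *Fix a resolution outside $D$. Summing over the resolutions $\xi_D$ at $D$,*
$$\sum_{\xi_D}(-1)^{|D|-|\xi_D|}\,\widetilde V(\xi)\equiv(-1)^{|D|+c(\varnothing)-1}\,2^{c(D)-1}\,h^{|D|}\pmod{h^{|D|+1}}.$$

*Proof.* The skein relation reads $t^{-2}V_{L_+}-V_{L_-}=t^{-3/2}(t-1)V_{L_0}$. So the sum is $h^{|D|}$ times a power of $\zeta$ times the value of $V$ on the smoothed link. Each smoothing changes the number of components by one, which gives the sign. ∎

### 2.3. The RT invariant modulo powers of $h$

We normalize by $RT(S^3)=1$. By the Turaev–Walker theorem [Tur], the corresponding Turaev–Viro invariant is a fixed non-zero multiple of $Q$.

For a rational homology sphere $M$, let $Z(M)=\sum_dZ_d(M)$ be the LMO invariant, normalized to be multiplicative under connected sum. Here $Z_d$ is a rational combination of vertex-oriented trivalent graphs with $2d$ vertices. Let $W$ be the weight system of $\mathfrak{sl}_2$ with the trace form. It sends each graph to an element of $\mathbb Z[1/2]$.

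**Theorem 2.3** (Rozansky [Roz], Ohtsuki [Oht]). *Suppose that $H_1(M;\mathbb Z)$ has finite order $o$ prime to $r$. Then $RT(M)\in\mathcal O$, and the Ohtsuki series $\sum_i\lambda_i(M)(t-1)^i$ has coefficients in $\mathbb Z[1/2o]$. Moreover,*
$$RT(M)=\Big(\frac or\Big)\sum_i\lambda_i(M)h^i,\qquad o\sum_i\lambda_i(M)(t-1)^i=\sum_dW(Z_d(M))(\log t)^d.$$
*The first identity involves the Legendre symbol and holds $h$-adically. The second is an identity of formal power series.*

The integrality of $RT(M)$ is due to H. Murakami; see [Roz].

Now let $C_1,\dots,C_s$ be disjoint handlebodies in $M$. A *Lagrangian-preserving surgery* replaces $C_j$ by a handlebody $C_j'$ with the same boundary, in which the same classes of $H_1(\partial C_j;\mathbb Q)$ vanish. The triple cup product of $(-C_j)\cup C_j'$ defines $\mu_j\in\Lambda^3H_1(C_j;\mathbb Q)$.

Draw $x\wedge y\wedge z$ as a tripod with legs labelled $x,y,z$. Given one tripod for each $j$, consider the perfect matchings of the legs in which matched legs belong to different tripods. Each matching gives a trivalent graph, which we multiply by the linking numbers of the matched labels. Summing over matchings and extending multilinearly defines $\langle\mu_1,\dots,\mu_s\rangle$. It is zero when $s$ is odd.

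**Theorem 2.4** (Massuyeau [Mas]). *Let $M_I$ result from performing the surgeries indexed by $I\subset[s]$. Then*
$$\sum_I(-1)^{|I|}Z(M_I)=\kappa_s\langle\mu_1,\dots,\mu_s\rangle+(\text{graphs with more than $s$ vertices}).$$
*Up to sign, $\kappa_s$ is a power of $2$. It depends only on $s$ and on counting conventions.*

Our surgeries come from the Torelli group. Let $H=H_1(\Sigma;\mathbb Z)$, with $N\ge3$. The chain $\mathsf a_1,\mathsf b_1,\mathsf c_1$ fills a two-holed torus having $\mathsf a_2$ as one boundary curve. Remove from $\Sigma$ a disk that misses this torus and all Lickorish curves, and call the result $\Sigma^\circ$. By the chain relation, the 14-letter word
$$\psi_0=(\tau_{\mathsf a_1}\tau_{\mathsf b_1}\tau_{\mathsf c_1})^4\,\tau_{\mathsf a_2}^{-2}$$
is a bounding pair map.

We use three standard properties of the Johnson homomorphism $\operatorname{Joh}$, which maps the Torelli group of $\Sigma^\circ$ to $\Lambda^3H$ [Joh, GaL, FM].

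- It is equivariant under conjugation by mapping classes.
- We have $\operatorname{Joh}(\psi_0)=\pm\,\mathsf a_1\wedge\mathsf b_1\wedge\mathsf a_2$.
- Replacing the handlebody $\Sigma^\circ\times[0,1]$ by the mapping cylinder of a Torelli element $\psi$ is a Lagrangian-preserving surgery. It has $\mu=\pm\operatorname{Joh}(\psi)$, with a universal sign.

### 2.4. The complexity assumption

The problem $k$-Clique asks whether a graph on $\nu$ vertices has $k$ pairwise adjacent vertices. An algorithm is *fixed-parameter tractable* if it runs in time $F(k)\nu^{O(1)}$, with $F$ computable and the exponent independent of $k$.

We call *Hypothesis C* the statement that $k$-Clique has no such randomized algorithm with bounded error. This is the randomized form of $\mathrm{FPT}\ne\mathrm W[1]$. By the reduction in [CHKX], it follows from the randomized exponential time hypothesis.

## 3. Algorithms for clique forms

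This section involves no topology. We describe the structure that we will look for in random instances, and show how to extract a clique from it.

### 3.1. Clique forms and arrays

**Definition 3.1.** Let $k\ge2$ and $n\ge1$. Let $S_1,\dots,S_K$ be subsets of $[k]$ of size one or two, called *scopes*, among which every pair occurs. Let $U_j$ be the space of functions $[n]^{S_j}\to\mathbb F_r$, and $U=\bigoplus_jU_j$. The associated *clique form* is
$$P(y)=\sum_{a\in[n]^k}\ \prod_{j=1}^Ky_j(a|_{S_j}),\qquad y\in U.$$

For $J\subset[K]$ put $y_J=\sum_{j\in J}y_j$. For a function $f$ on $U$, write
$$\partial_Jf(x;y)=\sum_{I\subset J}(-1)^{|J|-|I|}f(x+y_I).$$

**Definition 3.2.** A *clique array of type $(k,n,e)$* consists of a clique form with $K\le2e$ and a family of instances $(X_x)_{x\in U}$. We require a function $f:U\to\mathcal O$ with $|f(x)|^2=Q(X_x)$ such that, for all $x,x',y\in U$:

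- **(A1)** modulo $h$, the value $f(x)$ is a non-zero constant $f_0$;
- **(A2)** $\partial_{[K]}f(x;y)\equiv c\,h^eP(y)\pmod{h^{e+1}}$, for a constant $c\in\mathbb F_r^\times$;
- **(A3)** $\partial_Jf(x';y)\,\partial_{J^c}f(x;y)\in h^{e+1}\mathcal O$ whenever $J$ and its complement $J^c$ are non-empty.

**Lemma 3.3.** *In a clique array of type $(k,n,2d)$, the function $q(x)=Q(X_x)$ satisfies*
$$\partial_{[K]}q(x;y)\equiv c'\pi^dP(y)\pmod{\pi^{d+1}}$$
*for a constant $c'\in\mathbb F_r^\times$.*

*Proof.* The Leibniz rule gives
$$\partial_{[K]}(f\bar f)(x;y)=\sum_J\partial_Jf(x+y_{J^c};y)\,\overline{\partial_{J^c}f(x;y)}.$$
Conjugation preserves the $h$-adic valuation. By (A3), only $J=\varnothing$ and $J=[K]$ contribute modulo $h^{2d+1}$. We have $\bar f\equiv f_0\pmod h$, and $\bar h^{2d}\equiv h^{2d}\equiv(-\pi)^d\pmod{h^{2d+1}}$. So the sum is congruent to $2cf_0(-\pi)^dP(y)$. Both sides are real, hence the congruence holds modulo $\pi^{d+1}$. ∎

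### 3.2. Recovering a clique

We first reduce to graphs with a single clique, as in [VV].

**Lemma 3.4.** *From a graph on $[\nu]$ one can sample, in polynomial time, a $k$-partite graph $G$ whose classes are copies of $[\nu]$, with the following properties. Every $k$-clique of $G$ gives one of the input. If the input has a $k$-clique, then $G$ has exactly one with probability at least $(8\log_24\nu)^{-k}$.*

*Proof.* Join vertices of different classes when they are adjacent in the input. Then treat the classes in turn. For each, choose a uniform integer $1\le i\le\log_24\nu$, keep each vertex with probability $2^{-i}$, and delete the edges at the other vertices.

Suppose that $s\ge1$ vertices of the current class lie in surviving cliques. Some $i$ satisfies $2s\le2^i<4s$. For this $i$, exactly one of these vertices is kept with probability $s2^{-i}(1-2^{-i})^{s-1}\ge1/8$. If this happens for every class, exactly one clique remains. ∎

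For a function $\Phi$ from $U$ to the unit circle, let
$$D\Phi(x;y)=\prod_{I\subset[K]}\Phi(x+y_I)^{(-1)^{K-|I|}}.$$
For any subspaces $Y_j\subset U_j$, with $Y=\bigoplus_jY_j$, we have
$$\mathbb E_{x\in U,\,y\in Y}\,D\Phi(x;y)\ \ge\ |\mathbb E_x\Phi(x)|^{2^K}.\tag{3.1}$$
Indeed,
$$\mathbb E_{x,y_j}\Phi(x+y_j)\overline{\Phi(x)}=\mathbb E_x\big|\mathbb E_{y_j}\Phi(x+y_j)\big|^2\ge|\mathbb E_x\Phi(x)|^2.$$
Applying this for $j=1,\dots,K$, with Jensen's inequality at each step, gives (3.1).

**Proposition 3.5.** *Let $0<\eta\le1$ and $K_0\ge1$. Put $\delta=\eta^{2^{K_0}}$, and let $R$ be the least integer with $(1-2^{-K_0})^R\le\delta/4$. Let $G$ be a $k$-partite graph with classes $[\nu]$ and exactly one $k$-clique. Let $P$ be a clique form with $n=R\nu$ and $K\le K_0$. Suppose that functions $\Phi,\Psi$ from $U$ to the unit circle satisfy*
$$D\Psi(x;y)=\omega^{P(y)}\ \text{ for all }x,y,\qquad\big|\mathbb E_x\Phi(x)\overline{\Psi(x)}\big|\ge\eta,$$
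*where $\omega$ is a primitive $r$-th root of unity. Given $G$, $\omega$ and an oracle for $\Phi$, one can find the clique with probability at least $1/2$, in time $F(k,K_0,\eta)\,\nu^{O(1)}$ with $F$ computable.*

*Proof.* Fix an index $j_0$ whose scope is a pair. Let $b^*$ be the edge of the clique between these two classes. We will find a short list of edges containing $b^*$.

Identify $[n]$ with $[R]\times[\nu]$. For $\rho\in[R]$ and $b\in[\nu]^{S_j}$, let $(\rho,b)\in[n]^{S_j}$ be the tuple whose first coordinates all equal $\rho$ and whose second coordinates form $b$. Call $b$ *admissible* if $|S_j|=1$ or if $b$ is an edge of $G$.

Let $Y_j$ consist of the functions supported on the tuples $(\rho,b)$ with $b$ admissible. For $j\ne j_0$, require also that the value on such a tuple depend only on $\rho$, and denote it by $y_{j,\rho}$. For $y\in Y$ and an edge $b\in[\nu]^{S_{j_0}}$, put
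$$\Pi_\rho=\prod_{j\ne j_0}y_{j,\rho},\qquad P_b(y)=\sum_\rho y_{j_0}(\rho,b)\,\Pi_\rho.$$
Every pair is a scope. So a non-zero term of $P(y)$ has a single first coordinate $\rho$, and its second coordinates form the clique. Thus $P=P_{b^*}$ on $Y$.

Define
$$\gamma_b=\mathbb E_{x\in U,\,y\in Y}\,D\Phi(x;y)\,\omega^{-P_b(y)}.$$
Applying (3.1) to $\Phi\overline\Psi$ gives $\gamma_{b^*}\ge\delta$.

We next show that few of the $\gamma_b$ are large. The $\Pi_\rho$ are independent, and each is non-zero with probability $(1-1/r)^{K-1}\ge2^{-K_0}$. So they all vanish with probability at most $\delta/4$. Let $\gamma_b'$ be the contribution to $\gamma_b$ of the complementary event. Then $|\gamma_b-\gamma_b'|\le\delta/4$.

Fix $x$ and the $y_j$ with $j\ne j_0$, such that some $\Pi_\rho\ne0$. The functions $\omega^{P_b}$ are then distinct characters of $Y_{j_0}$. Bessel's inequality, followed by Jensen's inequality over the fixed variables, gives $\sum_b|\gamma_b'|^2\le1$. Hence at most $16/\delta^2$ edges have $|\gamma_b|\ge\delta/2$.

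The algorithm chooses one $j_0$ for each pair of classes and estimates every $\gamma_b$ by sampling. With $O(\delta^{-2}\log(k\nu))$ samples each, all estimates are within $\delta/4$ with probability at least $1/2$. It keeps the edges whose estimate has modulus at least $3\delta/4$, and stops if a list has more than $16/\delta^2$ entries. When the estimates are accurate it does not stop, and each list contains the corresponding edge of the clique. It then tries all choices of one edge from each list. ∎

The time bound holds whether or not the hypotheses on $G$ and $\Phi$ are satisfied.

## 4. Finding clique arrays in random links and 3-manifolds

In a random instance we will locate *dials*. A dial is a small piece of the instance with $r$ possible states, numbered $0,\dots,r-1$ by the number of twists they contain. Conditionally on the rest of the instance, the states are independent and uniform. The arrays are obtained by shifting them modulo $r$.

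Both constructions follow one pattern, which has $k\ge2$ *columns* and $m\ge(r-1)\binom k2$ *rungs*. Rung $l$ joins columns $u_l$ and $v_l$. The list of rungs begins with each pair $u<v$ repeated $r-1$ times consecutively. All remaining rungs have $u_l=v_l=1$. Each rung has two *ends*. We order the $m_u$ ends in column $u$ by the index of their rung, so the two ends of a rung $(1,1)$ are consecutive.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, a basis of $\mathfrak{sl}_2$, and let $\sigma_0$ be the identity matrix. On $\mathfrak{sl}_2^{\otimes k}$ define
$$\Omega_{uv}=\sum_{\alpha=1}^3(\operatorname{ad}\sigma_\alpha)_u(\operatorname{ad}\sigma_\alpha)_v,\qquad w=\operatorname{tr}\big(\Omega_{u_mv_m}\cdots\Omega_{u_1v_1}\big),$$
where the subscripts indicate the tensor factor.

**Lemma 4.1.** *The number $w$ is an integer prime to $r$.*

*Proof.* The relations $[\sigma_\alpha,\sigma_\beta]=2i\sum_\gamma\epsilon_{\alpha\beta\gamma}\sigma_\gamma$ give $\Omega_{uu}=8$. For $u\ne v$ they give $\Omega_{uv}=4(\mathsf S-\mathsf E)$, where $\mathsf S$ exchanges the two factors and
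$$\mathsf E(\sigma_\alpha\otimes\sigma_\beta)=\delta_{\alpha\beta}\sum_\gamma\sigma_\gamma\otimes\sigma_\gamma.$$
These are integer matrices, with $\mathsf S^2=1$, $\mathsf{SE}=\mathsf{ES}=\mathsf E$ and $\mathsf E^2=3\mathsf E$. So $(\mathsf S-\mathsf E)^2=1+\mathsf E$, and
$$\Omega_{uv}^{\,r-1}=4^{r-1}\Big(1+\frac{2^{r-1}-1}{3}\,\mathsf E\Big)\equiv1\pmod r.$$
Hence $w$ is congruent to $3^k$ times a power of $8$, which is non-zero because $r\ge5$. ∎

For the rest of the section we assume
$$k\ge2,\qquad e\ge rk^2,\qquad N\ge(ne)^{16}.\tag{4.1}$$

### 4.1. Links

Put $p=\lfloor N^{1/8}\rfloor$. Call an oriented singular link *rich* if it has $p$ designated consecutive arcs on one component, any two of which meet in at least $p$ double points.

**Lemma 4.2.** *In each link model, $\mathcal D_N$ can be sampled in polynomial time by drawing a singular link $L^\times$ and then a uniform resolution. With probability $1-o(1)$, the link $L^\times$ is rich.*

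*Proof.* In the petal model, pair the segments at heights $2i-1$ and $2i$, and bring each pair to a common height. This creates one double point per pair. Its two resolutions are the two orders of the pair.

In the grid model, pair the arcs in pages $2i-1$ and $2i$. When their four endpoints are distinct and interleaved, merge the two pages. The semicircles then meet once, and the resolutions are again the two orders. In both models, these orders are independent and uniform given all the other data.

As designated arcs, take $p$ runs of $\Omega(N/p)$ consecutive segments or semicircles. Two given segments or semicircles are paired with probability $\Omega(1/N)$. In the grid model, two non-consecutive semicircles are interleaved with probability $1/3$, independently of the pairing. So two runs meet in $\Omega(N/p^2)=\Omega(N^{3/4})$ double points on average. A transposition in one of the permutations changes this count by $O(1)$. By the bounded differences inequality for permutations [McD], the count is below half its mean with probability $\exp(-\Omega(N^{1/2}))$. A union bound finishes these two cases.

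For braids, forget the signs of the letters, so that every crossing becomes a double point, and orient the components. Follow the component through the first strand, and designate its first $p$ strands. For a uniform permutation and either closure, the component closes up at any given one of these steps with probability $O(1/N)$. By Lemma 2.1, it has fewer than $p$ strands with probability $O(p/N)$.

Cut the word into periods of $T(N)+1$ letters. By Lemma 2.1, whatever happened earlier, the last letter of a period crosses two given strands with probability $\Omega(N^{-2})$. When $\deg\ell$ is large there are at least $N^3$ periods. The Chernoff bound then shows that every two strands cross $\Omega(N)$ times, with probability $1-o(1)$. ∎

Suppose that $L^\times$ is rich, and draw the resolution. For each pair of designated arcs, split their common double points into ordered groups of $r-1$, ignoring any remainder. The *dial* of the pair is the first group whose resolution has the form $1^i0^{r-1-i}$, and $i$ is its state. All pairs have a dial, except with probability $p^2\exp(-\Omega(p))$. Given the positions of the dials and the resolution elsewhere, the states are independent and uniform.

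Use the pattern with $m=e-k$. To each $(u,a)\in[k]\times[n]$ assign a *slot* of $2m_u+3$ consecutive designated arcs. Label them, in the order of the orientation, by
$$(u,a,i),\qquad -m_u-1\le i\le m_u+1.$$
The slots can be chosen disjoint, since they need $n(4m+3k)\le4ne\le p$ arcs.

There are $K=k+m=e$ indices $j$: one *root* for each column, and one index for each rung. To each $j$ and each $b\in[n]^{S_j}$ we attach a signed sum of pairs of arcs.

- The root of column $u$ has scope $\{u\}$. To $b$ we attach
$$\sum_{s=\pm1}\big\{(u,b_u,0),\ (u,b_u,s(m_u+1))\big\}.$$
- Suppose the ends of a rung are the $i$-th end of column $u$ and the $i'$-th end of column $v$. Its scope is the set $\{u,v\}$, and to $b$ we attach
$$\sum_{s,s'=\pm1}ss'\,\big\{(u,b_u,si),\ (v,b_v,s'i')\big\}.$$

No pair occurs twice, and different indices $j$ use disjoint sets of arcs. We define $X_x$ as follows. Whenever a pair occurs with sign $\pm$ in the sum attached to $(j,b)$, add $\pm x_j(b)$ to the state of its dial, modulo $r$.

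**Proposition 4.3.** *The links $(X_x)$ form a clique array of type $(k,n,e)$.*

*Proof.* Let $f(x)$ be the value of $\widetilde V$ on the resolution $X_x$. Then $f\equiv(-2)^{c(\varnothing)-1}\pmod h$, which is (A1).

Fix $J$, $x$ and $y$. Passing from $x_j$ to $x_j+y_j$ switches a set of double points, and these sets are disjoint for distinct $j$. Switch the points one at a time. This writes $\partial_Jf(x;y)$ as a signed sum of the alternating sums of Lemma 2.2. There is one term for each set $D$ consisting of one switched point for every $j\in J$. Its sign is the product of the directions of these switches.

No arc carries two branches of $D$, so $c(D)$ depends only on the pairs of arcs involved. The signed number of switches in a dial is congruent to $\pm y_j(b)$ modulo $r$. Since $r\in h\mathcal O$, we obtain
$$\partial_Jf(x;y)\equiv\frac{(-1)^{|J|+c(\varnothing)-1}}2\,h^{|J|}\sum_{\mathbf b}\Theta(\mathbf b)\prod_{j\in J}y_j(b_j)\pmod{h^{|J|+1}}.\tag{4.2}$$
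Here $\mathbf b=(b_j)_{j\in J}$ ranges over $\prod_{j\in J}[n]^{S_j}$. The integer $\Theta(\mathbf b)$ is the multilinear extension of $2^{c(D)}$ to the signed sums attached to the $(j,b_j)$.

To compute $2^{c(D)}$, place on the two branches of each point of $D$ the tensor
$$\sum_{i,i'=1}^2E_{ii'}\otimes E_{i'i}=\frac12\sum_{\alpha=0}^3\sigma_\alpha\otimes\sigma_\alpha,$$
where the $E_{ii'}$ are matrix units. Multiply the matrices along each component, and take the product of the traces. The left-hand expression shows that this counts the labellings of the smoothed components by $\{1,2\}$.

Fix the index $\alpha$ at each $j\in J$. The matrix that a slot contributes to $\Theta(\mathbf b)$ is computed from its centre outwards.

1. Start with $\sigma_\beta$ if the root of the column is placed in this slot, with index $\beta$. Otherwise start with the identity.
2. Each rung end placed in the slot, with index $\alpha$, replaces the current matrix $A$ by $A\sigma_\alpha-\sigma_\alpha A=-\operatorname{ad}\sigma_\alpha(A)$.
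3. If the root is present, finally replace $A$ by $\sigma_\beta A+A\sigma_\beta$.

A slot containing a rung end but no root therefore contributes zero.

Call $J$ *closed* if, with each rung, it contains the roots of the columns joined by that rung. By (4.2), $\partial_Jf$ is always divisible by $h^{|J|}$, and it is divisible by $h^{|J|+1}$ when $J$ is not closed. Any two columns are joined by a rung, so $J$ and $J^c$ cannot both be closed and non-empty. This proves (A3).

Now let $J=[K]$. Then $\Theta(\mathbf b)=0$ unless every rung end lies in the slot of its root. This means that $b_j=a|_{S_j}$ for a single $a\in[n]^k$. In that case all terms involving $\sigma_0$ vanish, because every column has an end.

For traceless $A=\sum_\gamma A_\gamma\sigma_\gamma$ we have $\frac12(\sigma_\beta A+A\sigma_\beta)=A_\beta\sigma_0$. Summing over $\beta$, the occupied slot of column $u$ contributes a scalar. This scalar is the trace on $\mathfrak{sl}_2$ of the composition of the maps $-\operatorname{ad}\sigma_\alpha$ at its ends. The $2m$ minus signs cancel, and summing over the indices of the rungs gives
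$$\Theta(\mathbf b)=2^{c(\varnothing)-m}\,w.$$
This does not depend on $a$, and it is prime to $r$ by Lemma 4.1. Now (4.2) is (A2). ∎

### 4.2. Heegaard splittings

We view $M$ as a lower handlebody, followed by the mapping cylinders of the letters, followed by an upper handlebody. The homology of each level is identified with $H$, the homology of the boundary of the lower handlebody. The level following a prefix $\phi$ is thus identified through $\phi_*$. Write $H_r=H\otimes\mathbb F_r$.

Cut the word into $N$ *epochs* of nearly equal length. Cut each epoch into periods, each made of $T(N)$ letters followed by a window of $14(r-1)$ letters, and ignore any remainder. A window is a *dial in state $i$*, for $0\le i<r$, if it reads
$$\psi_0^{\,i}\,\big(\tau_{\mathsf a_1}\tau_{\mathsf a_1}^{-1}\big)^{7(r-1-i)}.$$
The *vector* of a dial preceded by the prefix $\phi$ is $\phi_*\operatorname{Joh}(\psi_0)\in\Lambda^3H_r$.

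All dials act trivially on $H$. So their states affect neither these vectors, nor the Lagrangians of the two handlebodies, nor $H_1(M)$. In particular, given the positions of the dials and the other letters, the states are independent and uniform under the conditioned law $\mathcal D_N$.

**Lemma 4.4.** *With probability $1-o(1)$ under $\mathcal D_N$, the vectors of the dials in each epoch span $\Lambda^3H_r$.*

*Proof.* Let $v=\mathsf a_1\wedge\mathsf b_1\wedge\mathsf a_2$. By Witt's theorem, its symplectic orbit contains $x\wedge x'\wedge z$ whenever $x\cdot x'=1$ and $z\ne0$ is orthogonal to $x$ and $x'$. This accounts for the basis elements of $\Lambda^3H_r$ that involve two handles. Suppose that basis vectors $x,y,z$ belong to three different handles, and let $x'$ be dual to $x$ in its handle. Then
$$x\wedge y\wedge z=x\wedge(x'+y)\wedge z-x\wedge x'\wedge z.$$
So the orbit spans $\Lambda^3H_r$.

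Put $s=\binom{2N}3$ and choose a basis $g_1v,\dots,g_sv$ in the orbit. Fix a proper subspace. For every symplectic $g$, one of the vectors $gg_iv$ lies outside it. Hence, for uniform $g$, the vector $gv$ lies outside it with probability at least $1/s$.

Consider first the unconditioned word. By Lemma 2.1, as long as the span is proper, each period enlarges it with conditional probability at least $q=(6N)^{-14(r-1)}/(2s)$. When $\deg\ell$ is large, each epoch has at least $2Ns/q$ periods. By the Chernoff bound, an epoch fails with probability $\exp(-\Omega(N))$. By (2.1), conditioning on $H_1(M;\mathbb F_r)=0$ increases this by a bounded factor. ∎

We next compute linking numbers. Let $A,B\subset H$ be the Lagrangians of the lower and upper handlebodies. Let $\theta(x,y)$ be the linking number of $x\in H$ with a copy of $y\in H$ at a higher level. Its denominator divides $|H_1(M;\mathbb Z)|$, so it can be reduced modulo $r$.

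A class of $A$ bounds below its level, and a class of $B$ bounds above its level. Therefore $\theta(x,y)=0$ if $x\in A$ or $y\in B$. If $x\in B$, then $\theta(x,y)=\pm\,x\cdot y$, with a universal sign. Since $H_1(M;\mathbb F_r)=0$, the reductions of $A$ and $B$ are complementary in $H_r$. We can thus compute bases $(z^+_\iota)$ of $B\otimes\mathbb F_r$ and $(z^-_\iota)$ of $A\otimes\mathbb F_r$, indexed by $\iota\in[N]$, with
$$\theta(z^+_\iota,z^-_{\iota'})=\delta_{\iota\iota'},\qquad\theta(z^-_\iota,\cdot\,)=\theta(\,\cdot,z^+_\iota)=0.\tag{4.3}$$
None of this depends on the states of the dials.

Use the pattern with $m=e$. Let $\Gamma$ be the graph whose vertices are the $K=2e$ ends, numbered $1,\dots,K$. Its edges are the rungs and, for each column, a cycle through the ends of that column in order. It is connected and trivalent, and has no loops. The Casimir element of the trace form is $\frac12\sum_{\alpha=1}^3\sigma_\alpha\otimes\sigma_\alpha$. So, for any choice of vertex orientations,
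$$W(\Gamma)=\pm2^{-m}w.\tag{4.4}$$

A *label* of an edge in the cycle of column $u$ is an element of $[n]$. A label of rung $l$ is an element of $[n]^{\{u_l,v_l\}}$. Give each pair (edge, label) its own index $\iota$, which is possible because $3en^2\le N$. At an endpoint $j$ of the edge, put $z_j(\text{edge},\text{label})=z^+_\iota$ if $j$ is the smaller endpoint, and $z^-_\iota$ otherwise.

Let $j$ be an end of rung $l$ in column $u$, and let $l',l''$ be the two cycle edges at $j$. Give $j$ the scope $S_j=\{u_l,v_l\}$, and define a linear map $t_j:U_j\to\Lambda^3H_r$ by
$$t_j(y_j)=\sum_by_j(b)\ z_j(l',b_u)\wedge z_j(l'',b_u)\wedge z_j(l,b).$$
Assume the conclusion of Lemma 4.4. By Gaussian elimination, write $t_j(x_j)$ as a combination of the vectors of the dials in epoch $j$, with coefficients linear in $x_j$. Define $X_x$ by adding these coefficients to the states of the dials, modulo $r$, for every $j\le K$.

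**Proposition 4.5.** *The manifolds $(X_x)$ form a clique array of type $(k,n,e)$.*

*Proof.* Let $f(x)=RT(X_x)$. The order $o$ of $H_1(X_x;\mathbb Z)$ is independent of $x$ and prime to $r$. Theorem 2.3 gives $f\equiv\big(\frac or\big)o^{-1}\pmod h$, which is (A1).

Passing from $x_j$ to $x_j+y_j$ multiplies the word of epoch $j$ on the left by a product of conjugates of powers of $\psi_0$. This is a Lagrangian-preserving surgery on a copy $C_j$ of $\Sigma^\circ\times[0,1]$ placed at the start of the epoch. The $C_j$ are disjoint and lie at increasing levels. Since $\operatorname{Joh}$ is an equivariant homomorphism, the tensor $\mu_j\in\Lambda^3H$ of this surgery satisfies
$$\mu_j\equiv\pm\,t_j(y_j)\pmod r,$$
with a universal sign.

Fix a non-empty $J$ and apply Theorem 2.4 to $X_x$, with the surgeries indexed by $J$. By Theorem 2.3, the alternating sum of the Ohtsuki series has no term of degree less than $|J|/2$ in $t-1$. When $|J|$ is even, its coefficient in degree $|J|/2$ is
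$$o^{-1}\kappa_{|J|}\,G_J,\qquad\text{where }G_J=W\big(\langle\mu_j:j\in J\rangle\big).$$
All coefficients of this series have denominators prime to $r$, and its value at $t=\zeta$ is $\partial_Jf(x;y)$ up to the sign $\big(\frac or\big)$. Consequently:

- if $|J|$ is odd, the $h$-adic valuation of $\partial_Jf$ exceeds $|J|/2$;
- if $|J|$ is even, then $\partial_Jf\equiv c_J\,G_J\,h^{|J|/2}\pmod{h^{|J|/2+1}}$, where $c_J\in\mathbb F_r^\times$ is independent of $x$ and $y$.

The quantity $G_J$ is multilinear in the $\mu_j$. The linking numbers and the values of $W$ have denominators prime to $r$. We may therefore compute $G_J$ modulo $r$ from the tensors $t_j(y_j)$ and from (4.3).

By (4.3), a leg $z_j(\text{edge},\text{label})$ pairs non-trivially only with the leg at the other endpoint of the same edge, carrying the same label. That pairing equals $1$.

If $J$ is proper, some edge of $\Gamma$ leaves $J$, and its leg has no partner. So $G_J\equiv0$, and the valuation of $\partial_Jf$ exceeds $|J|/2$ for either parity. The valuations for $J$ and $J^c$ thus add up to more than $K/2=e$, which proves (A3).

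If $J=[K]$, the only matching that contributes is the one that produces $\Gamma$, and the labels must agree along every edge. Agreement along the cycle of column $u$ selects one value $a_u$. Agreement along the rungs then says that the term chosen in $t_j(y_j)$ has $b=a|_{S_j}$. Hence
$$G_{[K]}\equiv W(\Gamma)\,P(y)\pmod r,$$
where $\Gamma$ has the vertex orientations given by the $t_j$. By (4.4) and Lemma 4.1, this proves (A2). ∎

We can now collect the two constructions.

**Theorem 4.6.** *For each model of Theorem 1.1 there is a sampler with the following properties. Given $k,n,e,N$ satisfying (4.1), it runs in time $\operatorname{poly}(N)$. It either fails or describes a clique array of type $(k,n,e)$, any member of which can be computed in time $\operatorname{poly}(N)$. For uniform $x$, and counting failure as an extra outcome, the law of $X_x$ is at total variation distance $o(1)$ from $\mathcal D_N$. The polynomials and the term $o(1)$ do not depend on $k,n,e$.*

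*Proof.* Draw an instance from $\mathcal D_N$. In the Heegaard model, use at most $N$ rounds of rejection sampling, which succeeds with probability $1-o(1)$ by (2.1). Locate the dials. By Lemmas 4.2 and 4.4, the constructions above apply with probability $1-o(1)$; otherwise report failure. Propositions 4.3 and 4.5 give the array.

Neither the event of success nor the shifts depend on the states of the dials, and these states are uniform. So, given success, each $X_x$ has the same law as the instance first drawn. ∎

## 5. Computational reduction for random instances

The algorithm of Theorem 1.1 may be wrong most of the time, and then it need not give any information on a prescribed digit of $Q$. We show that it must give information on one of a bounded number of consecutive digits. This is why we built arrays of every large order $e$.

*Proof of Theorem 1.1.* Let $\mathcal A$ be the algorithm. We may assume that $\varepsilon$ is rational and that $\mathcal A$ always outputs an element of $\mathcal O^+$. Given a graph on $[\nu]$ and $k\ge2$, put
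$$d_0=rk^2,\qquad d_1=d_0+\lceil\log_r(2/\varepsilon)\rceil,\qquad K_0=4d_1,\qquad\eta=\varepsilon/6.$$
Take $R$ as in Proposition 3.5, and set
$$n=R\nu,\qquad N=\max\{N_0,(2nd_1)^{16}\}.$$
The constant $N_0$ is chosen so that, from $N_0$ on, $\mathcal A$ succeeds with probability at least $\varepsilon$ and the distance in Theorem 4.6 is at most $\varepsilon/12$.

We first choose a digit. For an additive character $\chi$ of $\mathcal O^+/\pi^{d_1}\mathcal O^+$, let
$$\beta(\chi)=\mathbb E\,\chi\big(\mathcal A(X)-Q(X)\big),\qquad X\sim\mathcal D_N.$$
The average of $\beta(\chi)$ over all characters is $\Pr[\mathcal A(X)\equiv Q(X)\bmod\pi^{d_1}]$, which is at least $\varepsilon$. The characters trivial on $\pi^{d_0}\mathcal O^+$ form a fraction $r^{d_0-d_1}\le\varepsilon/2$. So some other character has $|\beta(\chi)|\ge\varepsilon/2$. For this $\chi$ there is a $d$, with $d_0\le d<d_1$, such that $\chi$ is trivial on $\pi^{d+1}\mathcal O^+$ but not on $\pi^d\mathcal O^+$. Then $\chi(\pi^d)$ is a primitive $r$-th root of unity.

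Sample an array of type $(k,n,2d)$ by Theorem 4.6. Draw one string of random bits for $\mathcal A$, to be used in every call. Put
$$\Phi(x)=\chi(\mathcal A(X_x)),\qquad\Psi(x)=\chi(Q(X_x)).$$
By Lemma 3.3, $D\Psi(x;y)=\omega^{P(y)}$ for a primitive $r$-th root of unity $\omega$.

Consider the random variable $\mathbb E_x\Phi\overline\Psi$, set to zero when the sampler fails. Its modulus is at most $1$, and its mean has modulus at least $\varepsilon/2-2\cdot\varepsilon/12=\varepsilon/3$. So its modulus is at least $\eta$ with probability at least $\varepsilon/6$.

One *trial* consists of the following steps. Draw a graph $G$ by Lemma 3.4, draw the array and the random bits independently, and run Proposition 3.5 for each of the $r-1$ candidates for $\omega$. If the input has a $k$-clique, a trial with the correct $\chi$ and $d$ finds one with probability at least
$$\frac{\varepsilon}{12}\,(8\log_24\nu)^{-k}.$$
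We do not know $\chi$ and $d$, so we try all of them; their number is bounded in terms of $k$ and $\varepsilon$. For each we run $O(\varepsilon^{-1}(8\log_24\nu)^k)$ trials. We accept only after finding and checking a clique, so the error is one-sided and bounded.

Finally, $(8\log_24\nu)^k\le F_1(k)\,\nu$ and $N\le F_2(k)\,\nu^{16}$, for computable $F_1$ and $F_2$. The sampler and $\mathcal A$ run in time polynomial in $N$, with exponents independent of $k$. The total time is $F(k)\nu^{O(1)}$. ∎

### 5.1. Jones polynomial

**Corollary 5.1.** *Assume Hypothesis C. In the link models of Theorem 1.1, no randomized polynomial-time algorithm computes any of the following with probability bounded away from zero: the Jones, HOMFLYPT or Kauffman polynomial, or the bigraded ranks of Khovanov homology. In the braid models, the same holds for approximating $|V_L(\zeta)|^2$ within $2^{-C\ell(N)}$, for a constant $C=C(r)$.*

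*Proof.* Each of these invariants determines $V_L(\zeta)$ in polynomial time.

For the last claim, the Kauffman state sum bounds all Galois conjugates of $Q(L)$ by $2^{O(\ell)}$. Its coordinates in our basis of $\mathcal O^+$ therefore satisfy a bound of the same form. Two distinct elements obeying this bound differ by at least $2^{-O(\ell)}$, because the norm of their difference is a non-zero integer. For $C$ large, the approximation thus determines $Q(L)$. Integer programming in fixed dimension [Len] recovers it in polynomial time. ∎

**Remark 5.2.** Modulo a fixed power of $h$, the value $V_L(\zeta)$ is determined by finitely many finite type invariants, so it is computable in polynomial time [BN2]. For each $k$, our reduction reads only boundedly many digits. This is why it starts from a parameterized problem and does not yield #P-hardness.

### 5.2. Reshetikhin–Turaev and Turaev–Viro invariants

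**Corollary 5.3.** *Assume Hypothesis C, and let $\varepsilon>0$. In the conditioned Heegaard model, no randomized polynomial-time algorithm computes the $SO(3)$ Reshetikhin–Turaev or Turaev–Viro invariant at level $r$ with probability at least $\varepsilon$ for all large $N$. Without the conditioning, the same holds with $\frac1{r-1}+\varepsilon$ in place of $\varepsilon$.*

*Proof.* Either invariant determines $Q(M)$. By (2.1), an algorithm with success probability $\frac1{r-1}+\varepsilon$ in the unconditioned model has success probability at least $\varepsilon/2$ in the conditioned one, for large $N$. ∎

We end by returning to restricted topologies. Under a stronger complexity assumption than those of [Sam, EM], every restriction of positive density can be treated at once.

**Corollary 5.4.** *Assume Hypothesis C. Let $\mathcal K$ be a class of links or 3-manifolds with $\liminf_N\mathcal D_N(\mathcal K)>0$ in one of the models of Theorem 1.1. Then no algorithm computes $Q$ in polynomial time on all inputs representing members of $\mathcal K$, whatever its behaviour on the other inputs.*

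*Proof.* Stop the algorithm when it exceeds its time bound. The resulting polynomial-time algorithm succeeds with probability bounded away from zero, and Theorem 1.1 applies. ∎

## References

[AL] G. Alagic, C. Lo. Quantum invariants of 3-manifolds and NP vs #P. *Quantum Inf. Comput.* 17 (2017).

[BBB] E. Boix-Adserà, M. Brennan, G. Bresler. The average-case complexity of counting cliques in Erdős–Rényi hypergraphs. *FOCS* 2019.

[BFNV] A. Bouland, B. Fefferman, C. Nirkhe, U. Vazirani. On the complexity and verification of quantum random circuit sampling. *Nature Physics* 15 (2019).

[BN1] D. Bar-Natan. On the Vassiliev knot invariants. *Topology* 34 (1995).

[BN2] D. Bar-Natan. Polynomial invariants are polynomial. arXiv:q-alg/9606025.

[BNS] L. Babai, N. Nisan, M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. *J. Comput. System Sci.* 45 (1992).

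[CHKX] J. Chen, X. Huang, I. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. System Sci.* 72 (2006).

[CM] T. Cochran, P. Melvin. Finite type invariants of 3-manifolds. *Invent. Math.* 140 (2000).

[CX] R. Curticapean, M. Xia. Parameterizing the permanent: genus, apices, minors, evaluation mod $2^k$. *FOCS* 2015.

[DSC] P. Diaconis, L. Saloff-Coste. Comparison techniques for random walk on finite groups. *Ann. Probab.* 21 (1993).

[DT] N. Dunfield, W. Thurston. Finite covers of random 3-manifolds. *Invent. Math.* 166 (2006).

[DW] N. Dunfield, H. Wong. Quantum invariants of random 3-manifolds. *Algebr. Geom. Topol.* 11 (2011).

[EHLN] C. Even-Zohar, J. Hass, N. Linial, T. Nowik. The distribution of knots in the Petaluma model. *Algebr. Geom. Topol.* 18 (2018).

[EM] H. Ennes, C. Maria. Hardness of computation of quantum invariants on 3-manifolds with restricted topology. arXiv:2503.02814.

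[EZ] C. Even-Zohar. Models of random knots. *J. Appl. Comput. Topol.* 1 (2017).

[FM] B. Farb, D. Margalit. *A primer on mapping class groups.* Princeton University Press, 2011.

[Gal] C. Galindo. A complexity dichotomy for quantum invariants of 3-manifolds. arXiv:2605.06984.

[GaL] S. Garoufalidis, J. Levine. Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism. *Proc. Sympos. Pure Math.* 73 (2005).

[GoL] O. Goldreich, L. Levin. A hard-core predicate for all one-way functions. *STOC* 1989.

[GR] O. Goldreich, G. Rothblum. Counting $t$-cliques: worst-case to average-case reductions and direct interactive proof systems. *FOCS* 2018.

[Joh] D. Johnson. A survey of the Torelli group. *Contemp. Math.* 20 (1983).

[JVW] F. Jaeger, D. Vertigan, D. Welsh. On the computational complexity of the Jones and Tutte polynomials. *Math. Proc. Cambridge Philos. Soc.* 108 (1990).

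[Kup] G. Kuperberg. How hard is it to approximate the Jones polynomial? *Theory Comput.* 11 (2015).

[Len] H. W. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8 (1983).

[Lip] R. Lipton. New directions in testing. In *Distributed Computing and Cryptography*, AMS, 1991.

[Mas] G. Massuyeau. Splitting formulas for the LMO invariant of rational homology three-spheres. *Algebr. Geom. Topol.* 14 (2014). arXiv:1309.4565.

[MB] R. Mann, M. Bremner. On the complexity of random quantum computations and the Jones polynomial. arXiv:1711.00686.

[McD] C. McDiarmid. On the method of bounded differences. In *Surveys in Combinatorics*, 1989.

[Mov] R. Movassagh. The hardness of random quantum circuits. *Nature Physics* 19 (2023).

[Oht] T. Ohtsuki. The perturbative $SO(3)$ invariant of rational homology 3-spheres recovers from the LMO invariant. *Topology* 39 (2000).

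[Roz] L. Rozansky. On $p$-adic properties of the Witten–Reshetikhin–Turaev invariant. *Contemp. Math.* 416 (2006). arXiv:math/9806075.

[Sam] E. Samperton. Topological quantum computation is hyperbolic. *Comm. Math. Phys.* 402 (2023).

[Tur] V. Turaev. *Quantum invariants of knots and 3-manifolds.* De Gruyter, 2010.

[Vaf] C. Vafa. Toward classification of conformal theories. *Phys. Lett. B* 206 (1988).

[VV] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theoret. Comput. Sci.* 47 (1986).
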